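# A short proof of the Nazarov–Sodin theorem on nodal components

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, complete proof of the Nazarov–Sodin law for the spatial distribution of the components of the zero set of a Gaussian function, under the original hypotheses. The stationary and manifold versions are included. We spread a unit mass over the 1-neighbourhood of each bounded component. The resulting density is a continuous functional of the field, and the Nazarov–Sodin constant is its expectation. One packing argument gives the only a priori bound on components that is needed.

## 1. The theorems

As in [NS], Gaussian functions are centred, continuous and of unit variance. A *component of* $g$ is a connected component of $Z(g)=g^{-1}(0)$. A *counting measure* of $g$ is a Borel measure on $Z(g)$ that gives mass 1 to each component.

We write $B(z,r)$ for open balls in $\mathbb R^m$, $B_r=B(0,r)$, $|E|$ for volume, and $\hat\mu(u)=\int e^{2\pi i u\cdot\lambda}d\mu(\lambda)$. The norm of $L^q(\mathbb P)$ is $\|\cdot\|_q$, and $\mathbb E^*$ is upper expectation. Throughout,
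$$1\le q<1+1/m .$$

**Theorem A.** *Let $F$ be a stationary Gaussian function on $\mathbb R^m$ with covariance $\hat\rho(u-v)$. Suppose that*

- *(ρ1) $\int|\lambda|^4d\rho<\infty$;*
- *(ρ2) $\rho$ has no atoms;*
- *(ρ3) $\rho$ is not supported on a linear hyperplane.*

*Then there is a constant $\nu(F)\in[0,\infty)$ with the following property. For every bounded open convex $S\ni0$, the number $N_S(R;F)$ of components contained in $RS$ satisfies*
$$N_S(R;F)/|RS|\to\nu(F)\quad\text{almost surely and in }L^q\qquad(R\to\infty).$$
*Moreover, $\nu(F)>0$ if*

- *(ρ4) there are a finite compactly supported Hermitian measure $\mu$ with $\operatorname{spt}\mu\subset\operatorname{spt}\rho$, a bounded domain $D$, and $u_0\in D$, such that $\hat\mu<0$ on $\partial D$ and $\hat\mu(u_0)>0$.*

Now let $f_L$ be Gaussian functions on an open set $U\subset\mathbb R^m$, indexed by a sequence $L\to\infty$, with covariances $K_L$. Put $f_{x,L}(u)=f_L(x+u/L)$, and let $K_{x,L}$ be its covariance. The ensemble is *tame* if the following two conditions hold.

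- **(T1)** For each compact $Q\subset U$ there is $M$ such that, for all large $L$, the derivatives $\partial_x^\alpha\partial_y^{\alpha'}K_L$ with $|\alpha|,|\alpha'|\le2$ exist and are continuous, and for $x,y\in Q$,
$$|\partial_x^\alpha\partial_y^{\alpha'}K_L(x,y)|\le ML^{|\alpha|+|\alpha'|},\qquad \det\big(L^{-2}\partial_{x_i}\partial_{y_j}K_L(x,x)\big)\ge 1/M.$$
- **(T2)** For each $x$ in a Borel set $U'\subset U$ of full measure, $K_{x,L}(u,v)\to\hat\rho_x(u-v)$ pointwise, where the measure $\rho_x$ has no atoms.

**Theorem B (main theorem).** *Let $(f_L)$ be tame. For $x\in U'$, the measure $\rho_x$ is the spectral measure of a Gaussian function $F_x$ satisfying (ρ1)–(ρ3). The function $\bar\nu(x)=\nu(F_x)$ is measurable and locally bounded in $U$. For all counting measures $n_L$ of $f_L$, not necessarily chosen measurably, and all $\varphi\in C_c(U)$,*
$$\mathbb E^*\Big|L^{-m}\int\varphi\,dn_L-\int\varphi\bar\nu\,dx\Big|^q\longrightarrow0 .$$

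**Theorem C.** *Let $X$ be an $m$-dimensional $C^2$ manifold without boundary, covered by countably many charts. Let $f_L$ be Gaussian functions on $X$ such that $(f_L\circ\pi)$ is tame for every chart $\pi:U\to X$, with intensity $\bar\nu_\pi$.*

*Then the measures $\pi_*(\bar\nu_\pi\,dx)$ are restrictions of one locally finite measure $n_\infty$. For all counting measures $n_L$ and all $\varphi\in C_c(X)$,*
$$\mathbb E^*\Big|L^{-m}\int\varphi\,dn_L-\int\varphi\,dn_\infty\Big|^q\longrightarrow0 .$$
*If a measure $\mathrm{vol}_X$ has positive continuous density in charts, then*
$$\frac{dn_\infty}{d\,\mathrm{vol}_X}=(\bar\nu_\pi\circ\pi^{-1})\,\frac{d\pi_*(dx)}{d\,\mathrm{vol}_X}.$$
*Outside one null set, the right side is defined for every chart and does not depend on the chart.*

## 2. Previous work and what is new

For $q=1$ these are Theorems 1–3 of Nazarov and Sodin [NS], who remark that their proof of Theorem B works for some unspecified $q>1$. Their method originates in [NS09] and is also presented in [So]. It sandwiches the number of components between averages of counts in large balls, and separately bounds the components that cross spheres. The later treatments I know, such as [SW, BW, KW, BMM], keep this scheme, generally for smoother fields. I know of no simpler published proof of the full statement.

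**What is new is the proof**, which also gives the explicit range of $q$. It replaces the following parts of [NS], numbered as in the arXiv version.

| In [NS] | Here |
|---|---|
| Two sandwich estimates (Lemma 1, §8.2) and the construction of $\nu$ as a limit (§6.2) | An exact density $h$, with $\nu=\mathbb E\,h(F)$, and Lemma 4 |
| Three forms of Bulinskaya's lemma, an abstract moment scheme, counts of nodal domains in balls and on spheres, and the passage from domains to components (Lemmas 6–10, §5.8) | One packing bound and its moment (Lemmas 2 and 5) |
| Quantitative stability and the double scaling lemma (Lemmas 2, 3, 12) | Continuity of $h$ (Lemma 3) |

No lemma of [NS] is used, but several ideas are borrowed.

- Negative moments of $f$ and $\nabla f$ are used in [NS, §5], where they count nodal domains through critical points. We use them at zeros, where each component contributes a fixed amount. The way we complete a counting measure after localization comes from [NS, §9.3].
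- Weighting clusters by reciprocal size is classical in percolation [Gr, Ch. 4]. Nazarov and Sodin remark that $\nu$ is the mean reciprocal volume of the nodal domain of the origin, but do not use this in their proof.
- Bounding a count by the integral of an inverse local scale is familiar from mesh generation [Ru].
- Weak convergence in function spaces is applied to nodal sets in [In, LS].

Besides textbook analysis and probability, we use two classical facts, both also used in [NS]. Let $\tau_ug=g(\cdot+u)$. Give $C^1=C^1(\mathbb R^m)$ the topology of locally uniform convergence of $Jg=(g,\nabla g)$.

**(E) Ergodic theorem.** Let $F$ be a stationary $C^1$ Gaussian function with atomless spectral measure. Let $\Phi$ be Borel with $\Phi(F)\in L^q$, and let $S\ni0$ be bounded, open and convex. Then
$$|RS|^{-1}\int_{RS}\Phi(\tau_uF)\,du\to\mathbb E\,\Phi(F)\quad\text{almost surely and in }L^q.$$
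This is Wiener's theorem [Be], combined with the ergodicity of $F$, due to Fomin, Grenander and Maruyama. The appendix recalls the short proof of ergodicity.

**(S) Gaussian supports.** The support of a centred Gaussian measure on a separable Banach space is a closed linear subspace [Bo, Theorem 3.6.1].

## 3. Four deterministic lemmas

Fix $\bar q\in(q,1+1/m)$. Then fix $\beta\in(0,1)$ so close to 1 that
$$s:=m/\beta\quad\text{satisfies}\quad s\bar q<m+1 .$$

**Lemma 1.** *Let $g$ be $C^1$ on $B(z,4r)$, with $|\nabla g-v|\le|v|/2$ there for some vector $v\ne0$. Then $B(z,r)$ meets at most one component of $g$.*

*Proof.* Multiplying $g$ by a constant, assume $|v|=1$. Then $\partial_vg\ge1/2$ and $|\nabla g|\le3/2$. Let $a,b\in B(z,r)$ be zeros. Each $y\in[a,b]$ is at distance less than $r$ from $a$ or $b$, so $|g(y)|<3r/2$. Hence $t\mapsto g(y+tv)$ has exactly one zero $t(y)$ in $(-3r,3r)$. By the implicit function theorem $t(y)$ is continuous, and $t(a)=t(b)=0$. So $y\mapsto y+t(y)v$ is a path in $Z(g)$ from $a$ to $b$. ∎

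For $g\in C^1(B_3)$ define, with $c_0=3^s8^m/|B_1|$,
$$A(g)=1+\sup_{B_3}|Jg|+\sup_{u\ne v\in B_3}\frac{|Jg(u)-Jg(v)|}{|u-v|^\beta},\qquad \Lambda(g)=c_0\,A(g)^s\int_{B_3}|Jg|^{-s}\,du .$$
Both functionals take values in $(0,\infty]$. They are lower semicontinuous, hence Borel.

**Lemma 2 (packing).** *If $\Lambda(g)<\infty$, then $Jg$ has no zero in $B_2$, and at most $\Lambda(g)$ components of $g$ meet $B_2$.*

*Proof.* We have $A=A(g)<\infty$. If $Jg(z)=0$ for some $z\in B_2$, then $|Jg(u)|^{-s}\ge A^{-s}|u-z|^{-m}$, which is not integrable.

In each component $\gamma$ meeting $B_2$, choose a point $z_\gamma\in B_2$. Define $r_\gamma\in(0,1)$ by
$$2Ar_\gamma^\beta=|Jg(z_\gamma)|=|\nabla g(z_\gamma)|.$$
On $B(z_\gamma,r_\gamma)\subset B_3$ we have
$$|\nabla g-\nabla g(z_\gamma)|\le\tfrac12|\nabla g(z_\gamma)|,\qquad |Jg|\le3Ar_\gamma^\beta .$$
By Lemma 1, $B(z_\gamma,r_\gamma/4)$ meets no other component. So the balls $B(z_\gamma,r_\gamma/8)$ are disjoint. Since $\beta s=m$, each contributes to $\Lambda(g)$ at least
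$$c_0A^s(3Ar_\gamma^\beta)^{-s}(r_\gamma/8)^m|B_1|=1.\qquad∎$$

### The density of components

Let $\mathcal R$ be the set of $g\in C^1$ for which $Jg$ never vanishes. It is a translation-invariant $G_\delta$ set. For $g\in\mathcal R$, Lemma 1 shows that the components are relatively open in $Z(g)$, and that a bounded set meets only finitely many of them.

For each component $\gamma$ put
$$w_\gamma(u)=(1-\operatorname{dist}(u,\gamma))_+,\qquad p_\gamma=w_\gamma\Big/\!\int w_\gamma .$$
If $\gamma$ is bounded, $p_\gamma$ is a probability density on $\gamma+B_1$. If $\gamma$ is unbounded, $\int w_\gamma=\infty$ and $p_\gamma=0$. Define
$$h(g)=\sum_\gamma p_\gamma(0),\qquad\text{so that}\qquad h(\tau_ug)=\sum_\gamma p_\gamma(u).\tag{1}$$
Only components meeting $B_1$ contribute to $h(g)$, and $\int w_\gamma\ge\int(1-|u|)_+\,du$. Hence Lemma 2 gives
$$0\le h\le C_m\Lambda.\tag{2}$$

**Lemma 3 (continuity).** *The functional $h$ is continuous on $\mathcal R$.*

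*Proof.* Let $g_k\to g$ in $\mathcal R$, and let $z\in Z(g)$. Since $g$ takes both signs in every ball about $z$, we have $\operatorname{dist}(z,Z(g_k))\to0$. By this and Lemma 1 with $v=\nabla g(z)$, some ball $D_z$ centred at $z$ meets exactly one component $\gamma_k(z)$ of $g_k$ for all large $k$.

If $z'\in Z(g)\cap D_z$, a zero of $g_k$ nearest to $z'$ eventually lies in $D_z\cap D_{z'}$. So the equivalence relation "$\gamma_k(z)=\gamma_k(z')$ for all large $k$" has open classes in $Z(g)$. By connectedness, each component $\gamma$ of $g$ has a sequence of components $\gamma_k$ of $g_k$ such that, for every $z\in\gamma$, eventually $\gamma_k(z)=\gamma_k$. In particular,
$$\operatorname{dist}(z,\gamma_k)\to0\quad(z\in\gamma),\qquad\text{and so}\qquad\liminf_k w_{\gamma_k}\ge w_\gamma .\tag{3}$$

If $\gamma$ is unbounded, Fatou's lemma gives $\int w_{\gamma_k}\to\infty$. Thus $p_{\gamma_k}(0)\to0=p_\gamma(0)$.

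If $\gamma$ is bounded, it is at positive distance from the rest of $Z(g)$. For small $\varepsilon>0$, the compact set $\{\operatorname{dist}(\cdot,\gamma)=\varepsilon\}$ contains no zero of $g$, and hence none of $g_k$ for large $k$. So eventually $\gamma_k\subset\gamma+B_\varepsilon$. With (3), this gives $w_{\gamma_k}\to w_\gamma$ and, by dominated convergence, $p_{\gamma_k}(0)\to p_\gamma(0)$. It also shows that, for each other component $\gamma'$, eventually $\gamma_k\ne\gamma'_k$.

Finally, cover $Z(g)\cap\overline{B_1}$ by finitely many balls $D_z$ centred in this set. For large $k$ they also cover $Z(g_k)\cap\overline{B_1}$. So the finite list $(\gamma_k:\gamma\cap\overline{B_1}\neq\varnothing)$ contains every component that contributes to $h(g_k)$. Repetitions in this list can come only from unbounded $\gamma$, whose terms tend to 0. Hence $h(g_k)\to h(g)$. ∎

The bounded case also shows that $N_S(R;\cdot)$ is lower semicontinuous on $\mathcal R$, hence measurable.

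Tile $\mathbb R^m$ by closed cubes $Q_j$ of diameter 1 with centres $u_j$.

**Lemma 4 (comparison).** *For $g\in\mathcal R$, any counting measure $n$ of $g$, and real $\psi\in C_c(\mathbb R^m)$,*
$$\Big|\int\psi\,dn-\int\psi(u)\,h(\tau_ug)\,du\Big|\le\sum_{j:\,Q_j\cap\operatorname{spt}\psi\ne\varnothing}\Lambda(\tau_{u_j}g)\,\operatorname*{osc}_{Q_j}\psi .$$

*Proof.* For each component $\gamma$, the set $\psi(\gamma+B_1)$ is an interval. It contains the average $\int_\gamma\psi\,dn$. It also contains $\int\psi p_\gamma$: for bounded $\gamma$ this is again an average, and for unbounded $\gamma$ it equals 0, a value that $\psi$ takes on $\gamma$.

The interval is covered by the intervals $\psi(Q_j)$ with $Q_j$ meeting $\gamma+B_1$. Therefore
$$\Big|\int_\gamma\psi\,dn-\int\psi p_\gamma\Big|\le\sum_{j:\ \gamma\cap B(u_j,2)\ne\varnothing}\operatorname*{osc}_{Q_j}\psi .$$
Sum over $\gamma$, and use (1) and Lemma 2. ∎

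## 4. The Gaussian estimate

**Lemma 5.** *Let $G$ be a Gaussian function on $B_4$ with covariance $K$. Suppose that the derivatives $\partial_u^\alpha\partial_v^{\alpha'}K$, $|\alpha|,|\alpha'|\le2$, are continuous and bounded by $M$, and that $\det(\partial_{u_i}\partial_{v_j}K(u,u))\ge1/M$. Then $G\in C^1(B_3)$ almost surely, and*
$$\mathbb E A(G)+\|\Lambda(G)\|_{\bar q}\le C(m,M,\beta,\bar q).$$

*Proof.* Let $G_\varepsilon$, $0<\varepsilon<1$, be standard mollifications of $G$. For $u\in B_3$ and $|\alpha|\le2$, the variable $\partial^\alpha G_\varepsilon(u)$ is Gaussian. Its variance is an average of $\partial_u^\alpha\partial_v^\alpha K$, so it is at most $M$. For every finite $t\ge m/(1-\beta)$, Morrey's inequality then gives
$$\mathbb E A(G_\varepsilon)^t\le C_t\Big(1+\sum_{|\alpha|\le2}\int_{B_3}\mathbb E|\partial^\alpha G_\varepsilon|^t\Big)\le C_t' .$$
Let $\varepsilon\to0$ along a sequence. Whenever $\liminf A(G_\varepsilon)$ is finite, Arzelà–Ascoli shows that $G\in C^1(B_3)$ and $A(G)\le\liminf A(G_\varepsilon)$. By Fatou's lemma this happens almost surely, and $\mathbb EA(G)^t\le C'_t$.

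Differentiating $K(u,u)=1$ shows that $G(u)$ and $\nabla G(u)$ are uncorrelated. So the Gaussian vector $JG(u)\in\mathbb R^{m+1}$ has covariance determinant at least $1/M$, and density at most $\sqrt M$. Choose $q'>\bar q$ with $sq'<m+1$. Then
$$\mathbb E|JG(u)|^{-sq'}\le1+\sqrt M\int_{\{y\in\mathbb R^{m+1}:\,|y|<1\}}|y|^{-sq'}dy\le C .$$
By Minkowski's inequality, $\int_{B_3}|JG|^{-s}$ is bounded in $L^{q'}$. Every moment of $A(G)$ is bounded, so Hölder's inequality finishes the proof. ∎

## 5. Proof of Theorem A

By (ρ1), $\hat\rho$ has bounded continuous derivatives up to order 4. By (ρ3), the matrix $4\pi^2\int\lambda_i\lambda_j\,d\rho$ is positive definite. So Lemma 5 applies to every $\tau_uF$. Lemma 2, applied to countably many translates, shows that $F\in\mathcal R$ almost surely. Define
$$\boxed{\ \nu(F)=\mathbb E\,h(F).\ }$$
This is finite by (2).

**Convergence.** If $\gamma+B_1$ misses $\partial(RS)$, it lies entirely inside or entirely outside $RS$. Then $\int_{RS}p_\gamma=\mathbf 1_{\{\gamma\subset RS\}}$.

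Otherwise these two numbers differ by at most 1, and $\gamma$ meets $B(u,2)$ for all $u$ in some unit ball centred on $\partial(RS)$. By (1) and Lemma 2,
$$\Big|N_S(R;F)-\int_{RS}h(\tau_uF)\,du\Big|\le\frac1{|B_1|}\int_{\partial(RS)+B_1}\Lambda(\tau_uF)\,du.\tag{4}$$
Choose $a>0$ with $B_1\subset aS$. By convexity, $\partial(RS)+B_1\subset(R+a)S\setminus(R-a)S$ for $R>a$. By (E), the two quantities $R^{-m}\int_{(R\pm a)S}\Lambda(\tau_uF)\,du$ have the same finite limit. So the right side of (4) is $o(R^m)$, almost surely and in $L^q$. Now apply (E) to $h$.

**Positivity.** Assume (ρ4). Let $Y$ be the support of the law of $F$ in $C(\overline D)$, which is a closed subspace by (S). If a real measure $\sigma$ on $\overline D$ annihilates $Y$, then
$$0=\mathbb E\Big(\int F\,d\sigma\Big)^2=\int|\hat\sigma|^2d\rho .$$
So $\hat\sigma=0$ on $\operatorname{spt}\rho$, and $\int\hat\mu\,d\sigma=\int\hat\sigma\,d\mu=0$. By Hahn–Banach, $\hat\mu\in Y$.

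Hence, with positive probability, $F(u_0)>0$ and $F<0$ on $\partial D$. On this event $F$ has a zero in $D$. Its component cannot cross $\partial D$, so it is bounded, and $\int h(\tau_uF)\,du\ge1$. By Fubini and stationarity, $\mathbb E\,h(F)>0$. ∎

## 6. Proof of Theorem B

**Step 1: localization.** By a partition of unity, we may assume that $\varphi$ is real and supported in an open ball $V$ whose concentric dilate $4V$ has closure in $U$. By (T1) and Lemma 5, for large $L$,
$$\mathbb EA(f_{x,L})+\|\Lambda(f_{x,L})\|_{\bar q}\le C\tag{5}$$
for all $x\in4V$. By Lemmas 5 and 2, almost surely $f_L$ is $C^1$ and $Jf_L\ne0$ on $4V$.

Take a diffeomorphism $\theta:\mathbb R^m\to4V$ that is the identity on $3V$. Then $f_L\circ\theta\in\mathcal R$ almost surely, and $\varphi\circ\theta=\varphi$.

The pull-back of $n_L$ by $\theta$ gives mass at most 1 to each component of $f_L\circ\theta$. A component contained in $\operatorname{spt}\varphi$ is compact and relatively open in $Z(f_L)$. It is therefore a whole component of $f_L$, and has mass exactly 1. On every other component, put the missing mass at a point outside $\operatorname{spt}\varphi$. This gives a counting measure of $f_L\circ\theta$ with the same integral of $\varphi$.

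So we may assume that $f_L\in\mathcal R$. Conditions (T1), (T2) and the bound (5) still hold on $2V$ for large $L$. Since $\tau_uf_{x,L}=f_{x+u/L,L}$, the bound (5) applies to $\tau_uf_{x,L}$ for all $x\in V$ and $|u|\le R$, once $L$ is large in terms of $R$.

**Step 2: local limits.** Fix $x\in V\cap U'$. The bound on $A$ and Arzelà–Ascoli make the sequence $(f_{x,L})$ tight in $C^1$. By (T2), it converges in law in $C^1$ to a stationary Gaussian function $F_x$ with spectral measure $\rho_x$.

The covariance matrices of the Gaussian vectors $\nabla f_{x,L}(0)$ converge to that of $\nabla F_x(0)$, so (T1) gives (ρ3). For a coordinate vector $e_i$ and $t>0$, (T1) also gives
$$\int(2\sin\pi t\lambda_i)^4d\rho_x=\lim_L\mathbb E\big(f_{x,L}(te_i)-2f_{x,L}(0)+f_{x,L}(-te_i)\big)^2\le Mt^4 .$$
Divide by $t^4$ and let $t\to0$. Fatou's lemma gives (ρ1). Thus Section 5 applies to $F_x$. In particular $F_x\in\mathcal R$ almost surely, so the convergence in law holds in the subspace $\mathcal R$.

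Put $h_R(g)=|B_R|^{-1}\int_{B_R}h(\tau_ug)\,du$. By Lemma 3, $(u,g)\mapsto h(\tau_ug)$ is continuous, so $h_R$ is continuous on $\mathcal R$. The variables $h(f_{x,L})$ and $h_R(f_{x,L})$ therefore converge in law. By (2) and (5), their $L^{\bar q}$ norms are bounded for large $L$ by a constant independent of $x$ and $R$. Uniform integrability gives
$$\mathbb E\,h(f_{x,L})\to\bar\nu(x),\qquad\|h_R(f_{x,L})-\bar\nu(x)\|_q\to\|h_R(F_x)-\bar\nu(x)\|_q .\tag{6}$$
The first limit shows that $\bar\nu$ is measurable and bounded on $V\cap U'$.

**Step 3: averaging.** Let $\omega$ be the modulus of continuity of $\varphi$. Apply Lemma 4 to $g=f_L(\cdot/L)$, $\psi=\varphi(\cdot/L)$ and the dilated counting measure. Only $O(L^m)$ cubes contribute, and for large $L$ their centres lie in $\{Lx:x\in V\}$. Since $\tau_{Lx}g=f_{x,L}$, the bound (5) gives
$$\Big|L^{-m}\int\varphi\,dn_L-\int\varphi(x)h(f_{x,L})\,dx\Big|\le\xi_L,\qquad\|\xi_L\|_q\le C\omega(1/L).\tag{7}$$
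Here $\xi_L$ is measurable and does not depend on the choice of $n_L$.

By Fubini, replacing $h$ by $h_R$ in the last integral is the same as replacing $\varphi(x)$ by its mean over $B(x,R/L)$. So, for fixed $R$ and large $L$, (2) and (5) give
$$\Big\|\int\varphi(x)\big(h(f_{x,L})-h_R(f_{x,L})\big)dx\Big\|_q\le C\omega(R/L).\tag{8}$$

Combining (6), (7) and (8) with Minkowski's inequality and bounded convergence, we get
$$\limsup_{L\to\infty}\Big(\mathbb E^*\Big|L^{-m}\int\varphi\,dn_L-\int\varphi\bar\nu\,dx\Big|^q\Big)^{1/q}\le\int|\varphi(x)|\,\|h_R(F_x)-\bar\nu(x)\|_q\,dx .$$
The integrand is bounded uniformly in $R$. By (E), it tends to 0 as $R\to\infty$ for each $x\in V\cap U'$. So the left side is 0. ∎

## 7. Proof of Theorem C

Consider two charts $\pi$ and $\pi'$, with $\pi'=\pi\circ\vartheta$ on their overlap. Let $x=\vartheta(y)$ and $T=D\vartheta(y)$. Suppose that the scaled covariances $K_{x,L}$ in the chart $\pi$ have a limit as in (T2). By (T1) they are equi-Lipschitz on compact sets, so they converge locally uniformly.

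The scaled covariance at $y$ in the chart $\pi'$ is $K_{x,L}(T_Lu,T_Lv)$, where
$$T_Lu=L\big(\vartheta(y+u/L)-\vartheta(y)\big)\to Tu .$$
So the local limit in $\pi'$ exists and equals $F_x\circ T$, whose spectral measure is again atomless. Since $N_S(R;F_x\circ T)=N_{TS}(R;F_x)$, Theorem A gives
$$\bar\nu_{\pi'}(y)=|\det D\vartheta(y)|\,\bar\nu_\pi(\vartheta(y)).\tag{9}$$

Let $X'$ be the union of the sets $\pi(U')$ over a countable atlas. It has full measure. At each of its points, the intensity is defined in every chart and satisfies (9).

By change of variables, the measures $\pi_*(\bar\nu_\pi dx)$ agree on overlaps. They define $n_\infty$, which is locally finite because each $\bar\nu_\pi$ is locally bounded. Passing from $\pi$ to $\pi'$ divides the continuous density $d\pi_*(dx)/d\,\mathrm{vol}_X$ by $|\det D\vartheta|$. With (9), this proves the assertions about the density.

For the convergence, a partition of unity reduces to $\varphi$ supported in a ball $V$ in one chart, as in Section 6. Step 1 there applies unchanged when the components of $f_L$ are taken in $X$. Steps 2 and 3 finish the proof. ∎

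## Appendix. The ergodicity used in (E)

Let $\zeta(u)=\sum_ja_jF(x_j+u)$ be a finite real linear combination. Its covariance is $c=\hat\sigma$, where $\sigma\ll\rho$ has no atoms. The covariance of $e^{i\zeta(u)}$ and $e^{i\zeta(v)}$ is $e^{c(u-v)-c(0)}-e^{-c(0)}$, which is at most $|c(u-v)|$ in modulus. The mean of $c(u-v)^2$ over $B_R\times B_R$ equals
$$\iint\Big|\frac1{|B_R|}\int_{B_R}e^{2\pi iu\cdot(\lambda-\lambda')}du\Big|^2d\sigma(\lambda)\,d\sigma(\lambda')\ \longrightarrow\ (\sigma\otimes\sigma)\{\lambda=\lambda'\}=0 .$$
So the ball averages of $e^{i\zeta(u)}$ converge in $L^2$ to a constant. The variables $e^{i\zeta(0)}$ span a dense subspace of the square-integrable functionals of $F$. Hence the same holds for all such functionals, and the invariant ones are constant. ∎
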